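\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\let\pa\partial
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\allowdisplaybreaks

\title[Global existence for crossing pedestrian traffic]{Global existence and its limits for a continuum model of crossing pedestrian traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cross-diffusion system for two crossing pedestrian flows derived by Hittmeir, Ranetbauer, Schmeiser and Wolfram. It contains a rate $\gamma_0$ of random lateral steps and two rates $\gamma_1,\gamma_2$ of evasive steps. Global weak solutions were known for $\frac18<\gamma_0<1$ and $|\gamma_1-\gamma_2|$ at most about $0.01$. For $\gamma_1+\gamma_2\le2$ we construct them, with an entropy inequality, for every $\gamma_0>0$ and $|\gamma_1-\gamma_2|\le1+2\gamma_0$, where the last bound carries a factor $\frac78$ if $\gamma_0<\frac18$. We prove that this conclusion is false for $\gamma_0=0$ and for $|\gamma_1-\gamma_2|>1+2\gamma_0$. It is also false for large $\gamma_1=\gamma_2$, although the system is then parabolic.
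\end{abstract}

\bigskip

\begin{small}
\textbf{Keywords:} Pedestrian dynamics; cross-diffusion; entropy method; null Lagrangians.
\end{small}

\begin{small}
\textbf{AMS Subject Classification:} 35K65, 35K55, 35A01, 35D30
\end{small}

\section{Introduction}

Lattice models with size exclusion are a common description of dense crowds. They reproduce collective effects such as the diagonal stripes seen where two streams cross, see Ref.~\cite{CAH}. Their mean-field limits are degenerate cross-diffusion systems, for which no maximum principle is available. The existence theory therefore rests on entropy estimates, see Ref.~\cite{BDPS}, Ref.~\cite{J} and Ref.~\cite{ZJ}. A model of counterflow with sidestepping, which is not a gradient flow, was treated by this method in Ref.~\cite{BHRW}.

The corresponding model for crossing flows was introduced by Hittmeir, Ranetbauer, Schmeiser and Wolfram in Ref.~\cite{HRSW}. Pedestrians make random lateral steps at a rate $\gamma_0$. When the other group blocks their way, they step to either side at the additional rates $\gamma_1$ and $\gamma_2$. The main theorem of Ref.~\cite{HRSW} gives global weak solutions with an entropy inequality for $\frac18<\gamma_0<1$ and $\gamma_1=\gamma_2$, and its proof uses that this common value is at most $1$. A remark there allows
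\[
|\gamma_1-\gamma_2|<\tfrac1{33}\min\{2\gamma_0-\tfrac14,\tfrac12(1-\gamma_0)\},
\]
a bound which never exceeds $0.011$. We know of no later extension.

In this work we prove global existence (Theorem~\ref{t:ex}) under each of the conditions
\begin{enumerate}
\item[(i)] $\gamma_0\ge\frac18$, \ $\gamma_1+\gamma_2\le2$ \ and \ $|\gamma_1-\gamma_2|\le1+2\gamma_0$;
\item[(ii)] $0<\gamma_0<\frac18$, \ $\gamma_1+\gamma_2\le2$ \ and \ $|\gamma_1-\gamma_2|\le\frac78(1+2\gamma_0)$;
\item[(iii)] $\gamma_0>0$ \ and \ $(\gamma_1+\gamma_2)^2\le3\gamma_0$.
\end{enumerate}
One would like to have the same result for all nonnegative rates, or at least whenever the system is parabolic. Both statements are false (Theorem~\ref{t:no}). Whatever entropy is chosen, the result fails for $\gamma_0=0$, for $|\gamma_1-\gamma_2|>1+2\gamma_0$, and for large $\gamma_1=\gamma_2$. Hence the range of $\gamma_0$ and the bound on $|\gamma_1-\gamma_2|$ in (i) are optimal. The questions that remain open are listed in Remark~\ref{r:open}.

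The approximation scheme is that of Ref.~\cite{J}, and the compactness argument follows the ideas of Ref.~\cite{BDPS} and Ref.~\cite{ZJ}. The gain comes from the entropy estimate. First, we only need the dissipation to be positive on gradients of rank one, since the remainder can be absorbed in a Jacobian with a density dependent coefficient. This device is classical in the calculus of variations, see Ref.~\cite{F} and Ref.~\cite{T}. Second, we adapt the weight of the vacancies in the entropy to the rates, whereas in Ref.~\cite{BHRW} and Ref.~\cite{HRSW} it equals $\frac12$. General conditions for the existence of entropies, and other systems without an entropy, can be found in Ref.~\cite{CJ} and Ref.~\cite{CJZ}.

Section~\ref{s:mod} recalls the model and computes its principal symbol. The existence theorem is proved in Section~\ref{s:ex}, and the negative results in Section~\ref{s:no}.

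\section{The continuum model for crossing flows}\label{s:mod}

\subsection{The PDE system}
Let $\Omega=\R^2/\mathbb{Z}^2$ be the periodic unit square, and fix $\varepsilon>0$ and $\gamma_0,\gamma_1,\gamma_2\ge0$. The densities of the two groups form a vector $U=(r,b)$ in the closure of
\[
\M=\{(r,b):r>0,\ b>0,\ r+b<1\}.
\]
We use the abbreviations
\begin{gather*}
\rho=r+b,\qquad s=1-\rho,\qquad \bar r=1-r,\qquad \bar b=1-b,\\
g=2\gamma_0,\qquad \sigma=\gamma_1+\gamma_2,\qquad \delta=\gamma_1-\gamma_2,
\end{gather*}
so that $|\delta|\le\sigma$. With $[f]_x=s\pa_xf-f\pa_xs$ and $[f]_y=s\pa_yf-f\pa_ys$, the parabolic model of Ref.~\cite{HRSW} reads
\begin{equation}\label{sys}
\pa_tU+\nabla\cdot K(U)=\varepsilon\nabla\cdot F(U,\nabla U),
\end{equation}
where the divergence acts on rows and
\begin{gather*}
K=s\begin{pmatrix}r&-\delta rb\\-\delta rb&b\end{pmatrix},\\
F=\begin{pmatrix}[r]_x&g[r]_y+\sigma[rb]_y+2\delta sr\,\pa_xb\\
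g[b]_x+\sigma[rb]_x+2\delta sb\,\pa_yr&[b]_y\end{pmatrix}.
\end{gather*}
Since $s\nabla r=\nabla(sr)-r\nabla s$, and likewise for $b$, we have
\begin{equation}\label{flux}
F=\mathcal A(U)\nabla\Pi(U),\qquad \Pi(U)=(s,sr,sb),
\end{equation}
with a linear map $\mathcal A(U)$ depending polynomially on $U$. This defines $F$ whenever $\Pi(U)\in H^1(\Omega)$.

\subsection{The principal symbol}
For $k=(\xi,\eta)$ the symbol is given by $A(U,k)\zeta=F(U,\zeta\otimes k)k$. Put
\begin{gather*}
X=\xi^2,\qquad Y=\eta^2,\qquad d=2\delta\xi\eta,\qquad p_0=X+gY,\qquad q_0=Y+gX,\\
p=p_0+\sigma bY,\qquad q=q_0+\sigma rX,\qquad m=\sigma Y+d,\qquad n=\sigma X+d.
\end{gather*}
Then
\begin{equation}\label{symbol}
A=\begin{pmatrix}p(s+r)&r(p+sm)\\ b(q+sn)&q(s+b)\end{pmatrix},
\end{equation}
and $\det A=sP$ with $P=pq-rb(pn+qm+smn)$. For $|k|=1$,
\begin{equation}\label{P}
\begin{split}
P={}&(g+\sigma r\bar b)X^2+(g+\sigma b\bar r)Y^2+\big(1+g^2+g\sigma(r\bar b+b\bar r)\big)XY\\
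&-rb\,d\big(1+g+\sigma(\bar bX+\bar rY)\big)-srb\,d^2.
\end{split}
\end{equation}
We call \eqref{sys} \emph{parabolic} if the eigenvalues of $A(U,k)$ have positive real part for all $U\in\M$ and $k\ne0$. By \eqref{symbol} and \eqref{P} this holds for every $\sigma$ if $g>0$ and $\delta=0$.

\section{Global existence of weak solutions}\label{s:ex}

Throughout this section we assume one of (i), (ii), (iii). We use the entropy
\begin{equation}\label{entropy}
E(U)=\int_\Omega h(U)\,dx\,dy,\qquad h(U)=r\log r+b\log b+\omega\,s\log s,
\end{equation}
with $\omega=1$ in the cases (i) and (iii), and $\omega=1/(1+\sigma)$ in case (ii). We do not include the potentials of Ref.~\cite{HRSW}, which are not periodic, and estimate the drift directly. The letters $c$ and $C$ denote positive constants depending only on the parameters. For $\zeta\in\R^2$ let
\[
\mathsf d(U,\zeta)=s\big(s+(r-b)^2\big)\Big(\frac{\zeta_1^2}r+\frac{\zeta_2^2}b\Big)+\frac{(\zeta_1+\zeta_2)^2}s .
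\]
The first lemma is the algebraic core of the proof.

\begin{lemma}\label{l:alg}
There is $c_0>0$ such that for all $U\in\M$ and $\zeta,k\in\R^2$,
\[
\zeta\cdot h''(U)A(U,k)\zeta\ge c_0|k|^2\,\mathsf d(U,\zeta).
\]
\end{lemma}

\begin{proof}
Let $|k|=1$, and put $e=X-Y$ and $Z=2\xi\eta$, so that $e^2+Z^2=1$. In the variables
\[
\alpha=\zeta_1/r,\quad \beta=\zeta_2/b,\quad \mu=(\zeta_1+\zeta_2)/s,\quad u=\alpha+\mu,\quad v=\beta+\mu
\]
we have $ru+bv=\mu$ and
\begin{equation}\label{form}
\zeta\cdot h''A\zeta=s\big[r(pu+bm\beta)(\alpha+\omega\mu)+b(qv+rn\alpha)(\beta+\omega\mu)\big].
\end{equation}
For $\omega=1$ this equals $sQ$, where
\begin{equation}\label{Q}
Q=rpu^2+bqv^2+rb(m+n)uv-rb(mu+nv)(ru+bv).
\end{equation}
Since $r\alpha^2+b\beta^2\le2(ru^2+bv^2+\mu^2)$ and $s+(r-b)^2\le1$, it then suffices to show
\begin{equation}\label{goal}
Q\ge c\big[(s+(r-b)^2)(ru^2+bv^2)+(ru+bv)^2\big].
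\end{equation}

\medskip\noindent\emph{Case (iii).} We rewrite \eqref{Q} as
\[
Q=r(p-rbm)u^2+b(q-rbn)v^2+rb(\bar bm+\bar rn)uv .
\]
Let $\vartheta=\sigma/\sqrt g$, so that $\vartheta\le\sqrt{3/2}<4/3$. We have $|d|\le\vartheta\min\{p_0,q_0\}$, and $\sigma\le\vartheta\sqrt{p_0q_0}$ because $p_0q_0\ge g$. Hence $p-rbm\ge(1-\vartheta/4)p_0$ and $q-rbn\ge(1-\vartheta/4)q_0$. Moreover
\[
\sqrt{rb}\,|\bar bm+\bar rn|\le\tfrac\rho2\big(\sigma+(1+s)|d|\big)\le\vartheta\sqrt{p_0q_0}.
\]
Thus $Q\ge(1-\frac34\vartheta)(rp_0u^2+bq_0v^2)$, which implies \eqref{goal}.

\medskip\noindent\emph{Case (i).} The form $Q$ is nondecreasing in $g$, and $|\delta|\le2$, so we may assume $g\le1$. It is also affine in $(g,\sigma,\delta)$. Therefore it is enough to prove \eqref{goal} at the vertices of the set $\{\frac14\le g\le1,\ 0\le\sigma\le2,\ |\delta|\le1+g\}$; the constraint $|\delta|\le\sigma$ is not needed for this. Changing the sign of $\eta$ if necessary, we are left with
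\[
g\in\{\tfrac14,1\},\qquad \sigma\in\{0,2\},\qquad d=(1+g)Z .
\]

We first reduce to the edge $s=0$. For fixed $u,v$ split $Q=Q_1+Q_2+Q_3$ into its homogeneous parts in $(r,b)$. Then
\[
Q_1=rp_0u^2+bq_0v^2,\qquad Q_2=rb\big(\sigma Yu^2+\sigma Xv^2+(\sigma+2d)uv\big).
\]
If a hat denotes evaluation at $(\hat r,\hat b)=(r,b)/\rho$, then
\begin{equation}\label{bern}
Q=\rho\big[s^2\hat Q_1+s\rho(2\hat Q_1+\hat Q_2)+\rho^2\hat Q\big].
\end{equation}
From $p_0q_0=ge^2+(1+g)^2XY=g+(1-g)^2XY$ we obtain $2\sqrt{p_0q_0}\ge|d|$ and $2\sqrt{p_0q_0}\ge1$. The first inequality is strict if $e\ne0$, and the second if $e=0$. So $4\sqrt{p_0q_0}-1-|d|$ has a positive minimum over $|k|=1$. As $\sqrt{\hat r\hat b}\,|\sigma+2d|\le1+|d|$, both $\hat Q_1$ and $2\hat Q_1+\hat Q_2$ are at least $c(\hat ru^2+\hat bv^2)$.

It remains to bound $\hat Q$. We drop the hats, so $r+b=1$, and put $a=r-b$, $M=ru+bv$, $\theta=u-v$. Then $4rb=1-a^2$, $ru^2+bv^2=M^2+rb\,\theta^2$, and
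\[
Q=E_1M^2+rb\,E_0M\theta+rb\,E_2\theta^2,
\]
where $E_1=rp+bq\ge g$ and
\begin{align*}
4E_1&=2(1+g)+2(1-g)ae+\sigma(1-a^2),\\
E_0&=(2-2g-\tfrac\sigma2)e-(\tfrac{3\sigma}2+d)a,\\
2E_2&=(1+g)\big(1-Z(1-a^2)\big)+\sigma a^2+(\sigma-1+g)ae .
\end{align*}
We claim that
\begin{equation}\label{edge}
E_2\ge c(a^2+e^2),\qquad \Delta:=16E_1E_2-(1-a^2)E_0^2\ge c(1-a^2)(a^2+e^2).
\end{equation}
Since $E_0^2\le C(a^2+e^2)$, this gives $4E_1E_2\ge(1+c)\,rb\,E_0^2$, and hence $Q\ge c(M^2+a^2rb\,\theta^2)$ on the edge. Inserting this in \eqref{bern} and using $s+\rho^2\ge\frac34$ yields \eqref{goal}.

To prove \eqref{edge}, note that
\begin{equation}\label{amgm}
1-Z(1-a^2)\ge1-\tfrac12\big(Z^2+(1-a^2)^2\big)\ge\tfrac12(a^2+e^2).
\end{equation}
So $2E_2\ge\frac{1+g}2(a^2+e^2)+\sigma a^2+(\sigma-1+g)ae$, which is positive definite at each of the four vertices. We now bound $\Delta$.

If $\sigma=0$, then \eqref{amgm} and $1-g\le\frac35(1+g)$ give
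\begin{align*}
\Delta&=(1+g)^2\big[4\big(1-Z(1-a^2)\big)-Z^2a^2(1-a^2)\big]-4(1-g)^2e^2\\
&\ge(1+g)^2\big(a^2+\tfrac{14}{25}e^2\big).
\end{align*}

If $(g,\sigma)=(1,2)$, then $4E_1\ge6(1-a^2)$, $E_2\ge\frac12(a+e)^2+a^2$ and $E_0=-(a+e)-2(1+Z)a$. The Cauchy--Schwarz inequality gives $E_0^2\le18E_2$, so $\Delta\ge6(1-a^2)E_2$.

If $(g,\sigma)=(\frac14,2)$, put $z=1-Z$ and $J=a(5a+3e)$. Then
\[
8E_1=9(1-a^2)+J,\quad 8E_2=5z(1-a^2)+13a^2+5ae,\quad 4E_0=2e-17a+5za,
\]
and therefore
\begin{align*}
16\Delta={}&(1-a^2)\big[179a^2+248ae-4e^2+2z(90+20ae+45a^2)-25z^2a^2\big]\\
&+4Ja(13a+5e).
\end{align*}
We use $2z=e^2+z^2$, discard the term $z^2(90+20ae+20a^2)\ge0$, and note that $20ae+45a^2\ge\frac{20}3J$ and $a(13a+5e)=\frac53J+\frac{14}3a^2$. This leads to
\[
16\Delta\ge(1-a^2)\big[179a^2+248ae+86e^2+\tfrac{20}3e^2J\big]+\tfrac{56}3a^2J .
\]
If $J\ge0$, the terms with $J$ can be dropped, and the remaining form is positive definite since $124^2<179\cdot86$. If $J<0$, then $|a|<\frac35$, so $a^2\le\frac9{16}(1-a^2)$. As $\frac{20}3+\frac{21}2<18$, we obtain
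\[
\frac{16\Delta}{1-a^2}\ge179a^2+248ae+86e^2+18J=269a^2+302ae+86e^2 .
\]
This form is positive definite since $151^2<269\cdot86$. Thus \eqref{edge} holds.

\medskip\noindent\emph{Case (ii).} We may assume $\sigma>0$, since otherwise case (iii) applies. Let $G=h''A$ and let $G_s$ be its symmetric part. From \eqref{symbol} we compute
\begin{gather*}
\det G=\frac{(1+\sigma s)P}{(1+\sigma)rb},\qquad G_{12}-G_{21}=\frac S{1+\sigma},\\
S=\sigma(r-\sigma\bar b)X-\sigma(b-\sigma\bar r)Y-\sigma ge+(r-b)d .
\end{gather*}
Consequently
\begin{equation}\label{detG}
4(1+\sigma)^2\,rb\det G_s=4(1+\sigma)(1+\sigma s)P-rbS^2 .
\end{equation}
Put $\delta_0=\delta/(1+g)$, so that $|\delta_0|\le\min\{\sigma,\frac78\}$, and
\[
\kappa=\delta_0\xi\eta,\qquad \tilde X=X-\frac{b(1+\sigma\bar b)}{\sigma\bar b}\kappa,\qquad \tilde Y=Y-\frac{r(1+\sigma\bar r)}{\sigma\bar r}\kappa .
\]
Completing squares in \eqref{P} gives
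\[
P=\sigma r\bar b\tilde X^2+\sigma b\bar r\tilde Y^2+(1-\delta_0^2L)XY+gP_1,
\]
where
\begin{align*}
\sigma L&=\frac{rb^2}{\bar b}+\frac{br^2}{\bar r}+2\sigma rb(1+s)+\sigma^2rb(r\bar r+b\bar b),\\
P_1&=X^2+Y^2+\big(g+\sigma(r\bar b+b\bar r)\big)XY\\
&\qquad-2\kappa\,rb\big(2+g+\sigma(\bar bX+\bar rY)\big)-4(2+g)\kappa^2srb .
\end{align*}
Using $r\le\bar b$, $b\le\bar r$, $0\le rb\le\rho^2/4$ and $\rho(1+s)\le1$, we find
\[
\sigma L\le\rho^2+rb\big(2\sigma(1+s)+\tfrac12\sigma^2-2\big)\le\max\{1,\tfrac18(2+\sigma)^2\}.
\]
On $(0,2]$ the function $\min\{\sigma,\frac78\}^2\max\{1,\frac18(2+\sigma)^2\}/\sigma$ is largest at $\sigma=\frac78$. Hence $\delta_0^2L\le\frac{3703}{4096}\le1-\delta_0^2/8$.

For $P_1$ let $\pi_0=rb(1+s)\le\frac14$. We have
\[
r\bar b+b\bar r\ge2\pi_0,\qquad 2(\bar bX+\bar rY)=1+s+(r-b)e,\qquad rb|r-b|\le\tfrac1{10}.
\]
Together with $2|\kappa|\le\frac78|Z|$ and $\sigma\le2$, this gives
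\[
P_1\ge\frac{1+e^2}2-\frac7{16}|Z|-\pi_0\Big(g+\frac\sigma2\Big)|Z|\Big(\frac78-|Z|\Big)-\frac7{80}|e| .
\]
Now $|Z|\le1-e^2/2$, $|Z|(1-|Z|)\le e^2/2$ and $\pi_0(g+\sigma/2)\le\frac5{16}$. So
\[
P_1\ge\frac1{16}+\frac9{16}e^2-\frac7{80}|e|\ge\frac1{32}+\frac{e^2}2 .
\]
We have shown that
\begin{equation}\label{Pstar}
P\ge P_*+\frac g{32},\qquad P_*:=\sigma r\bar b\tilde X^2+\sigma b\bar r\tilde Y^2+\frac{ge^2}2+\frac{\kappa^2}8 .
\end{equation}

In the same variables,
\begin{gather*}
S=\sigma(r-\sigma\bar b)\tilde X-\sigma(b-\sigma\bar r)\tilde Y-\sigma ge+(r-b)N\kappa,\\
N=2+2g+\sigma+\sigma^2s-\frac{rb}{\bar r\bar b}\in\big(0,(\tfrac52+\sigma)(1+s)\big].
\end{gather*}
By the Cauchy--Schwarz inequality,
\[
rbS^2\le P_*\Big[\frac{\sigma b(r-\sigma\bar b)^2}{\bar b}+\frac{\sigma r(b-\sigma\bar r)^2}{\bar r}+2\sigma^2g\,rb+8rb(r-b)^2N^2\Big].
\]
Since $\bar b=r+s$, we have $(r-\sigma\bar b)^2\le\bar b\big(r(1-\sigma)^2+s\sigma^2\big)$, and symmetrically with $r$ and $b$ exchanged. So the first two terms in the bracket add up to at most $\sigma/2+4\sigma s$. The third is at most $\sigma/4$. As $rb(r-b)^2\le\rho^4/16$, the fourth is at most $\frac12(\frac52+\sigma)^2\le\frac{25}8+\frac72\sigma$. The bracket is therefore at most $4(1+\sigma)(1+\sigma s)$. By \eqref{detG} and \eqref{Pstar}, $\det G_s\ge c/(rb)$.

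Finally we compare $G_s$ with the quadratic form
\[
\mathsf d_1(\zeta)=s(r\alpha^2+b\beta^2+\mu^2)\ge\mathsf d(U,\zeta),
\]
whose determinant is $(s^2+\rho)/(rb)\le1/(rb)$. By \eqref{form}, the two eigenvalues of $G_s$ relative to $\mathsf d_1$ are bounded in absolute value, and their product is at least $c$. They are positive because $\operatorname{tr}((h'')^{-1}G_s)=\operatorname{tr}A>0$. Hence both are bounded below by a positive constant, and the lemma follows.
\end{proof}

Lemma~\ref{l:alg} concerns gradients of rank one only. After integration this is enough. We write $\mathsf D(U,\nabla U)=\mathsf d(U,\pa_xU)+\mathsf d(U,\pa_yU)$.

\begin{lemma}\label{l:ent}
There are $c_1,C>0$ such that every $U\in H^1(\Omega)^2$ with values in a compact subset of $\M$ satisfies
\[
\int_\Omega\nabla h'(U):\big(\varepsilon F(U,\nabla U)-K(U)\big)\,dx\,dy\ge c_1\int_\Omega\mathsf D(U,\nabla U)\,dx\,dy-C .
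\]
\end{lemma}

\begin{proof}
Fix $U\in\M$. By Lemma~\ref{l:alg}, the quadratic form
\[
\mathcal Q_U(\Xi)=(h''(U)\Xi):F(U,\Xi)-\tfrac{c_0}2\mathsf D(U,\Xi),\qquad \Xi\in\R^{2\times2},
\]
is positive for all $\Xi\ne0$ with $\det\Xi=0$. Finsler's lemma (Ref.~\cite{F}) states that if a real quadratic form is positive at the nontrivial zeros of a second one, then subtracting a suitable real multiple of the second makes it positive definite. So $\mathcal Q_U-f\det$ is positive definite for some $f\in\R$. The same $f$ works in a neighborhood of $U$, and the suitable values form an interval. A partition of unity gives $f\in C^\infty(\M)$ with $\mathcal Q_U(\Xi)\ge f(U)\det\Xi$ for all $U$ and $\Xi$.

Since $\M$ is convex, the form $f\,dr\wedge db$ is exact. Hence $\int_\Omega f(U)\det\nabla U=0$ for smooth $U:\Omega\to\M$, and by mollification for the functions in the lemma. Thus $\int_\Omega\nabla h'(U):F\ge\frac{c_0}2\int_\Omega\mathsf D$. The rows of $K$ contain the factors $sr$ and $sb$, so
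\[
|\nabla h'(U):K|\le C(s|\nabla r|+s|\nabla b|+|\nabla s|)\le C\sqrt{\mathsf D}.
\]
Young's inequality concludes the proof.
\end{proof}

\begin{definition}\label{d:weak}
A function $U:[0,T]\times\Omega\to\overline\M$ is a weak solution of \eqref{sys} with initial value $U_0$ if it is weakly continuous in time with values in $L^2(\Omega)^2$, $U(0)=U_0$,
\[
\sqrt s,\ s\sqrt r,\ s\sqrt b,\ \Pi(U)\in L^2(0,T;H^1(\Omega)),\qquad \pa_tU\in L^2(0,T;H^1(\Omega)'),
\]
and for all $\varphi\in L^2(0,T;H^1(\Omega)^2)$, with $F$ given by \eqref{flux},
\[
\int_0^T\langle\pa_tU,\varphi\rangle\,dt+\int_0^T\!\!\int_\Omega(\varepsilon F-K):\nabla\varphi\,dx\,dy\,dt=0 .
\]
\end{definition}

This is the regularity asserted in Ref.~\cite{HRSW}, with $s\nabla\sqrt r$ understood as $\nabla(s\sqrt r)-\sqrt r\,\nabla s$. The chain rule gives $s\nabla r=2\sqrt r\,s\nabla\sqrt r$, and likewise for $b$. Hence the dissipation
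\[
\D(U)=\int_\Omega|s\nabla\sqrt r|^2+|s\nabla\sqrt b|^2+|\nabla\sqrt s|^2\,dx\,dy
\]
controls $\|\nabla\Pi(U)\|_{L^2}^2$, and in particular $\|\nabla\rho\|_{L^2}^2$.

\begin{theorem}[Global existence]\label{t:ex}
Assume \textup{(i)}, \textup{(ii)} or \textup{(iii)}. There are constants $C_0,C>0$, depending only on $\varepsilon,\gamma_0,\gamma_1,\gamma_2$, with the following property. For every $T>0$ and every measurable $U_0:\Omega\to\overline\M$, system \eqref{sys} has a weak solution with initial value $U_0$ such that
\begin{equation}\label{EI}
E(U(t))+C_0\int_0^t\D(U)\,dt'\le E(U_0)+Ct\qquad\text{for all }t\in[0,T].
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: Approximation.} The function $h$ is bounded, has a positive definite Hessian, and has inward slope $-\infty$ at every boundary point of $\M$. So $h(U)-W\cdot U$ has a unique interior minimum for each $W\in\R^2$, and $h':\M\to\R^2$ is a diffeomorphism.

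Let $T/\tau\in\mathbb N$ and $U^0=U_0$. Given $U^{j-1}$, we look for $W^j\in H^2(\Omega)^2$ such that $U^j=(h')^{-1}(W^j)$ satisfies
\begin{equation}\label{scheme}
\int_\Omega\frac{U^j-U^{j-1}}\tau\cdot\varphi+\big(\varepsilon F(U^j,\nabla U^j)-K(U^j)\big):\nabla\varphi\,dx\,dy+\tau(W^j,\varphi)_{H^2}=0
\end{equation}
for all $\varphi\in H^2(\Omega)^2$. The integral depends continuously on $W^j\in W^{1,4}$ as an element of $H^{-2}$, and $H^2$ embeds compactly into $W^{1,4}\subset C^0$. So \eqref{scheme} is a fixed point equation $W=\mathcal S(W)$ with a continuous compact map $\mathcal S$ on $H^2$.

Suppose $W=\lambda\mathcal S(W)$ with $\lambda\in[0,1]$. Then $U=(h')^{-1}(W)$ has compact range in $\M$. Testing with $W$ and using convexity and Lemma~\ref{l:ent} gives
\[
\lambda\Big[\frac{E(U)-E(U^{j-1})}\tau+c_1\int_\Omega\mathsf D(U,\nabla U)-C\Big]+\tau\|W\|_{H^2}^2\le0 .
\]
This bounds $W$ independently of $\lambda$. By the Leray--Schauder theorem (Ref.~\cite{GT}, Theorem 11.3), problem \eqref{scheme} has a solution.

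Let $U_\tau=U^j$ and $W_\tau=W^j$ on $((j-1)\tau,j\tau]$, and let $\mathsf D_\tau=\mathsf D(U_\tau,\nabla U_\tau)$. Summing over $j$ we obtain
\begin{equation}\label{apriori}
E(U_\tau(t))+c_1\int_0^t\!\!\int_\Omega\mathsf D_\tau+\tau\int_0^t\|W_\tau\|_{H^2}^2\le E(U_0)+C(t+\tau).
\end{equation}
Since $\int_\Omega\mathsf D_\tau\ge4\D(U_\tau)$, the functions $\sqrt{s_\tau}$, $s_\tau\sqrt{r_\tau}$, $s_\tau\sqrt{b_\tau}$ and $\Pi(U_\tau)$ are bounded in $L^2(0,T;H^1)$. Moreover $\tau W_\tau\to0$ in $L^2(0,T;H^2)$.

\emph{Step 2: Compactness.} By \eqref{scheme}, the piecewise affine interpolants of the $U^j$ are bounded in $H^1(0,T;H^{-2})$. They are also bounded in $L^\infty$. The Arzel\`a--Ascoli theorem and interpolation give a subsequence with $U_\tau(t)\to U(t)$ in $H^{-1}$, uniformly in $t$. The limit is weakly continuous in $L^2$, takes values in $\overline\M$, and satisfies $U(0)=U_0$.

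Pairing this convergence with the weak convergence of $s_\tau$ in $L^2(0,T;H^1)$ gives $\iint s_\tau^2\to\iint s^2$. So $s_\tau\to s$ strongly in $L^2$. It follows that $s_\tau r_\tau\rightharpoonup sr$ in $L^2(0,T;H^1)$, and the same pairing gives $\iint s_\tau r_\tau^2\to\iint sr^2$. Hence $\iint s_\tau(r_\tau-r)^2\to0$, and likewise for $b$. Along a further subsequence,
\[
s_\tau\to s\ \text{ a.e.},\qquad U_\tau\to U\ \text{ a.e.\ on }\{s>0\}.
\]
Therefore every continuous function of $U_\tau$ that vanishes for $s=0$ converges a.e.\ and boundedly. This applies to $K(U_\tau)$ and identifies the weak limits of the functions listed after \eqref{apriori}. It also gives
\[
s_\tau\nabla\sqrt{r_\tau}=\nabla(s_\tau\sqrt{r_\tau})-2\sqrt{s_\tau r_\tau}\,\nabla\sqrt{s_\tau}\rightharpoonup s\nabla\sqrt r\quad\text{in }L^2,
\]
and similarly for $b$. Now \eqref{EI} follows from \eqref{apriori} by weak lower semicontinuity.

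\emph{Step 3: The diffusive flux.} The flux $\mathcal A(U_\tau)\nabla\Pi(U_\tau)$ is bounded in $L^2$. On $\{s>0\}$ it converges weakly to $\mathcal A(U)\nabla\Pi(U)$.

On $\{s=0\}$ we have $\nabla\Pi(U)=0$ a.e., and we must show that the weak limit of the flux vanishes there. Let $U_*=(\frac12,\frac12)$. Since $2|U-U_*|^2=s^2+(r-b)^2$, the definition of $\mathsf D$ gives
\[
\big|\big(\mathcal A(U_\tau)-\mathcal A(U_*)\big)\nabla\Pi(U_\tau)\big|\le C|U_\tau-U_*|\,|\nabla\Pi(U_\tau)|\le C\sqrt{s_\tau\mathsf D_\tau}.
\]
The right-hand side tends to zero in $L^1(\{s=0\})$. Also $\mathcal A(U_*)\nabla\Pi(U_\tau)\rightharpoonup0$ on this set. So the flux converges weakly to $\mathcal A(U)\nabla\Pi(U)$ on all of $(0,T)\times\Omega$.

We can now pass to the limit in \eqref{scheme} for smooth test functions. As $\varepsilon F-K\in L^2$, the regularity of $\pa_tU$ and the weak formulation follow by density.
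\end{proof}

\begin{remark}
Theorem~\ref{t:ex} covers $\gamma_1=\gamma_2\in[0,1]$ for all $\gamma_0>0$, and all $\gamma_1,\gamma_2\in[0,1]$ for $\gamma_0\ge\frac1{14}$. By \textup{(iii)} it covers arbitrary $\gamma_1,\gamma_2$ if $\gamma_0$ is large enough. It includes all the rates used in the two-dimensional PDE simulations of Ref.~\cite{HRSW}, which lie outside the range established there.
\end{remark}

\section{Limits of the parameter range}\label{s:no}

We now ask for which rates the conclusion of Theorem~\ref{t:ex} can hold with any entropy at all.

\begin{definition}\label{d:adm}
The rates $(\gamma_0,\gamma_1,\gamma_2)$ are \emph{admissible} if there are constants $C_0,C,T>0$ and a function $h\in C(\overline\M)\cap C^3(\M)$ with positive definite Hessian such that every measurable $U_0:\Omega\to\M$ is the initial value of a weak solution on $[0,T]$ satisfying \eqref{EI} with $E=\int_\Omega h$.
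\end{definition}

\begin{theorem}[Necessary conditions]\label{t:no}
The rates are not admissible in any of the following cases:
\begin{enumerate}
\item[(a)] $\gamma_0=0$;
\item[(b)] $|\gamma_1-\gamma_2|>1+2\gamma_0$;
\item[(c)] $(\gamma_1,\gamma_2)=(1,0)$ and $\gamma_0$ is sufficiently small;
\item[(d)] $\gamma_1=\gamma_2>\gamma_*$, where $\gamma_*<\infty$ depends only on $\gamma_0$.
\end{enumerate}
In the cases \textup{(b)} and \textup{(c)} the system is not parabolic. In case \textup{(d)} it is parabolic if $\gamma_0>0$.
\end{theorem}

Together with Lemma~\ref{l:alg} and Theorem~\ref{t:ex} this gives two exact characterizations.

\begin{corollary}
Let $\gamma_1+\gamma_2\le2$. If $\gamma_1=\gamma_2$, the rates are admissible if and only if $\gamma_0>0$. If $\gamma_0\ge\frac18$, then admissibility, parabolicity and the inequality $|\gamma_1-\gamma_2|\le1+2\gamma_0$ are equivalent.
\end{corollary}

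\subsection{Absence of lateral diffusion}

\begin{proof}[Proof of Theorem~\ref{t:no}(a)]
Suppose the rates are admissible. Let $b_0(x)=\frac14$ on $[0,\frac12)$ and $b_0(x)=\frac12$ on $[\frac12,1)$, and let $r_0=\kappa\in(0,\frac14)$. By \eqref{EI}, $\int_0^T\D$ is bounded independently of $\kappa$. For $g=0$, the $x$-component of the flux of $b$ is bounded pointwise by
\[
C\sqrt r\,\big(1+|s\nabla\sqrt r|+|s\nabla\sqrt b|+|\nabla\sqrt s|\big).
\]
Since $\int_\Omega r=\kappa$, its $L^1$ norm is $O(\sqrt\kappa)$. Testing with functions of $x$ alone shows that $\int_0^1\rho\,dy\to b_0(x)$ in distributions as $\kappa\to0$. But $\rho$ is bounded in $L^2(0,T;H^1)$ and $b_0\notin H^1$, a contradiction.
\end{proof}

\subsection{Loss of parabolicity}

\begin{lemma}\label{l:nec}
If the rates are admissible with entropy density $h$, then $\zeta\cdot h''(U)A(U,k)\zeta\ge0$ for all $U\in\M$ and $\zeta,k\in\R^2$.
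\end{lemma}

\begin{proof}
By homogeneity and density we may take $k\in\mathbb Z^2\setminus\{0\}$. Fix $\bar U\in\M$ and write $H=h''(\bar U)$, $A=A(\bar U,k)$. For large $N\in\mathbb N$ put
\[
a=N^{-1/2},\qquad t_N=(4\pi^2\varepsilon N^2)^{-1},\qquad \varphi_N=\sqrt2\sin\big(2\pi Nk\cdot(x,y)\big).
\]
Let $U$ be a solution as in Definition~\ref{d:adm} with $U_0=\bar U+a\varphi_N\zeta$. The relative entropy
\[
h(U|\bar U)=h(U)-h(\bar U)-h'(\bar U)\cdot(U-\bar U)
\]
is at least $c|U-\bar U|^2$ on $\overline\M$. By \eqref{EI} and conservation of mass,
\begin{equation}\label{rel}
\int_\Omega h(U(t)|\bar U)+C_0\int_0^t\D(U)\le\frac{a^2}2\zeta\cdot H\zeta+o(a^2)\qquad\text{for }t\le t_N .
\end{equation}
So $\|U(t)-\bar U\|_{L^2}$ and $\|\nabla\Pi(U)\|_{L^2((0,t_N)\times\Omega)}$ are $O(a)$.

Let $V_N(\vartheta)=a^{-1}\int_\Omega(U(\vartheta t_N)-\bar U)\varphi_N$ for $\vartheta\in[0,1]$. We test the equation with $\varphi_N$. In the diffusive term we replace $\mathcal A(U)$ by $\mathcal A(\bar U)$, integrate by parts, and replace $\Pi(U)$ by its linearization at $\bar U$. The two replacements and the drift contribute errors of order
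\[
a^{-1}\big(Nt_N^{1/2}a^2+N^2t_Na^2+Nt_N\big)=O(a).
\]
Thus $V_N(\vartheta)=\zeta-\int_0^\vartheta AV_N+O(a)$, and $V_N(\vartheta)\to V(\vartheta):=e^{-\vartheta A}\zeta$.

Expanding the Legendre transform of $h(\cdot|\bar U)$ at the origin gives
\[
h(U|\bar U)\ge W\cdot(U-\bar U)-\tfrac12W\cdot H^{-1}W-o(|W|^2)\qquad\text{as }W\to0,
\]
uniformly in $U\in\overline\M$. We choose $W=a\varphi_NHV(\vartheta)$, integrate, and use \eqref{rel}. In the limit $V(\vartheta)\cdot HV(\vartheta)\le\zeta\cdot H\zeta$. Differentiating at $\vartheta=0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:no}(b) and (c)]
By Lemma~\ref{l:nec}, it suffices to find a negative eigenvalue of $A$.

In case (b) take $r=b$ and $k=(1,\operatorname{sign}\delta)$. By \eqref{symbol}, the vector $(1,-1)$ is an eigenvector with eigenvalue $s(p-rm)=s(1+g-2|\delta|r)$. This is negative for $r$ close to $\frac12$.

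In case (c) take first $g=0$, $U=(\frac14,\frac34)$ and $k=(4,1)$. Then $p=\frac{67}4$, $q=5$, $m=9$, $n=24$ and $P=-\frac1{16}$. By continuity, $\det A=sP<0$ for small $g$ and nearby $U\in\M$.
\end{proof}

\subsection{Large symmetric rates}
For large $\sigma$, the gradient of an entropy has to vary exponentially across the level curves of $rb/s$. We show that two points on the same curve require different exponential rates, and that this is impossible.

\begin{proof}[Proof of Theorem~\ref{t:no}(d)]
Fix $g$ and let $\delta=0$. Suppose that the rates are admissible for arbitrarily large $\sigma$, with entropy densities $h=h_\sigma$. Put
\[
\phi=\pa_rh,\qquad \psi=\pa_bh,\qquad R=r/s,\qquad B=b/s,\qquad w=rb/s .
\]
Since $[f]_x=s^2\pa_x(f/s)$, Lemma~\ref{l:nec} for $k=(1,0)$ and $k=(0,1)$ states that
\begin{equation}\label{two}
d\phi\,dR+d\psi\,(g\,dB+\sigma\,dw)\ge0,\qquad d\phi\,(g\,dR+\sigma\,dw)+d\psi\,dB\ge0,
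\end{equation}
as quadratic forms on $\M$. From now on we use $(r,w)\in(0,1)\times(0,\infty)$ as coordinates, so that
\[
b=\frac{w(1-r)}{r+w},\qquad R=\frac{r+w}{1-r},\qquad B=\frac wr .
\]
A prime denotes $\pa_r$ at fixed $w$, and a dot denotes $\sigma^{-1}\pa_w$. Let
\[
\nu=-b'=\frac{w(1+w)}{(r+w)^2},\qquad \chi=\phi'-\nu\psi' .
\]
The symmetry of $h''$ gives $\dot\phi-\nu\dot\psi=\sigma^{-1}b_w\psi'$, where $b_w=\pa_wb$. In particular the vector $(\dot\psi,\psi',\chi)$ never vanishes, because $h''\neq0$. Differentiating this identity in $r$ yields
\begin{equation}\label{cod}
\dot\chi+b''\dot\psi=\sigma^{-1}\big((b_w\psi')'+b_w'\psi'\big).
\end{equation}

\emph{Step 1: Pointwise bounds.} Fix $w_0>0$ with $g(1+w_0)\ne w_0$. We evaluate \eqref{two} on the vectors $\pa_r+t\sigma^{-1}\pa_w$, $t\in\R$. Consider a sequence $\sigma\to\infty$ and points converging to $(r,w_0)$, and normalize $(\dot\psi,\psi',\chi)$ to unit length. Every limit, which we denote by the same letters, is a nonzero solution of
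\begin{equation}\label{lim}
\begin{gathered}
(\dot\psi t+\psi')(t+\nu R'+gB')+\chi R'\ge0,\\
(\nu\dot\psi t+\nu\psi'+\chi)(t+gR'+B'/\nu)-\chi B'/\nu\ge0,
\end{gathered}\qquad\text{for all }t\in\R .
\end{equation}
Clearly $\dot\psi\ge0$, and $\dot\psi=0$ would force $\psi'=\chi=0$. So $\dot\psi>0$, and we may rescale to $\dot\psi=1$. Note that $B'<0<R'$. Minimizing in $t$ gives $\chi\ge0$ and
\[
|\psi'-\nu R'-gB'|\le2\sqrt{\chi R'},\qquad \big|\psi'+\chi/\nu-gR'-B'/\nu\big|\le2\sqrt{\chi|B'|}/\nu .
\]
We eliminate $\psi'$ and multiply by $\nu r^2$. For $r\to0$ this gives
\[
\big|r^2\chi+w_0-g(1+w_0)+O(r)\big|\le2\sqrt{r^2\chi}\,\big(\sqrt{w_0}+O(r)\big).
\]
Hence $r^2\chi$ lies between two positive constants for all small $r$. Since $b''$ has a positive limit as $r\to0$, the quotient $\Lambda=b''\dot\psi/\chi$ is comparable to $r^2$. We can therefore fix $0<r_1<r_2<1$ and $\lambda>0$ such that all nonzero solutions of \eqref{lim} have $\chi>0$ at both points, with $\Lambda<\lambda$ at $r_1$ and $\Lambda>4\lambda$ at $r_2$.

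We return to $h_\sigma$. By compactness of the unit sphere there are $\epsilon_0>0$ and $\ell\ge1$, depending only on $g$, such that the following bounds hold for large $\sigma$ and $|w-w_0|\le\epsilon_0$. Here $I_j=[r_j-3\epsilon_0,r_j+3\epsilon_0]\subset(0,1)$.
\begin{itemize}
\item On the convex hull $I$ of $I_1\cup I_2$ we have $\dot\psi>0$ and $|\psi'|\le\ell\dot\psi$.
\item On $I_1\cup I_2$ we have $\chi/\ell\le\dot\psi\le\ell\chi$ and $|b_w\psi'|+|b_w'\psi'|\le\ell\chi$.
\item We have $\Lambda\le\lambda$ on $I_1$ and $\Lambda\ge4\lambda$ on $I_2$.
\end{itemize}

\emph{Step 2: Two different rates.} Let $z=\sigma(w-w_0)$, so that the dot is $\pa_z$. For $|z|\le\sigma\epsilon_0/\ell$ define the positive functions
\[
\Gamma_1(z)=\int_{|r-r_1|\le2\epsilon_0+\ell z/\sigma}\chi\,dr,\qquad \Gamma_2(z)=\int_{|r-r_2|\le2\epsilon_0-\ell z/\sigma}\chi\,dr .
\]
We integrate \eqref{cod}, in which $b''\dot\psi=\Lambda\chi$. The boundary values of $b_w\psi'$ are dominated by the terms coming from the motion of the endpoints. For $\sigma\ge\ell/\lambda$ we obtain
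\begin{equation}\label{rates}
\dot\Gamma_1\ge-(\lambda+\ell/\sigma)\Gamma_1\ge-2\lambda\Gamma_1,\qquad \dot\Gamma_2\le-(4\lambda-\ell/\sigma)\Gamma_2\le-3\lambda\Gamma_2 .
\end{equation}

\emph{Step 3: Comparison.} Let $|z|\le\sigma\epsilon_0/\ell-2\ell-2$. Since $|\psi'|\le\ell\dot\psi$, the function $\psi$ is nondecreasing along the segment from $(r,z)$ to $(\tilde r,z+\ell)$ for any $r,\tilde r\in I$. Applying this monotonicity twice,
\[
\psi(r,z+1)-\psi(r,z)\le\psi(\tilde r,z+1+\ell)-\psi(\tilde r,z-\ell).
\]
We integrate over $r\in I_i$ and average over $|\tilde r-r_j|\le\epsilon_0$. This gives
\[
\int_z^{z+1}\Gamma_i\le3\ell^2\int_{z-\ell}^{z+1+\ell}\Gamma_j\qquad\text{for }i,j\in\{1,2\}.
\]
By \eqref{rates}, $\Gamma_2$ is decreasing and $e^{2\lambda z}\Gamma_1$ is nondecreasing. Hence
\[
\Gamma_2(z+1)\le C\,\Gamma_1(z+1+\ell),\qquad \Gamma_1(z)\le C\,\Gamma_2(z-\ell),
\]
with $C$ independent of $\sigma$. So the ratio $\Gamma_1(z+\ell)/\Gamma_2(z)$ stays in $[1/C,C]$ on an interval whose length tends to infinity with $\sigma$. By \eqref{rates} its logarithmic derivative is at least $\lambda$. This is a contradiction for large $\sigma$.
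\end{proof}

\begin{remark}\label{r:open}
For $\gamma_1+\gamma_2\le2$, admissibility is left undecided only within the strip
\[
0<\gamma_0<\tfrac18,\qquad \tfrac78(1+2\gamma_0)<|\gamma_1-\gamma_2|\le1+2\gamma_0 .
\]
By Theorem~\ref{t:no}\textup{(c)} this strip contains rates that are not admissible, so the factor $\frac78$ in \textup{(ii)} cannot be replaced by $1$. We do not know the exact boundary there, nor the largest admissible value of $\gamma_1=\gamma_2$. Finally, Theorem~\ref{t:no} concerns solutions with an entropy inequality. It does not exclude weak solutions that satisfy no such inequality.
\end{remark}

\end{document}
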